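# Smith ideals without cofibrancy hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** White and Yau proved that, in a stable monoidal model category, the cokernel is a Quillen equivalence from Smith ideals over an operad to morphisms of algebras, provided that cofibrant Smith ideals are cofibrant as arrows. We remove this hypothesis whenever the ambient category contains a *good segment*, a single commutative Smith ideal that does not depend on the operad. When all operads are admissible, a good segment exists if and only if the equivalence holds for all operads. Good segments exist in every simplicial, topological or differential graded stable monoidal model category satisfying the monoid axiom and a mild unit axiom. We deduce the equivalence for every coloured operad in equivariant orthogonal spectra, global spectra and $S$-modules. We also give an example in which all the model structures exist and the equivalence fails.

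## 1. Introduction

Throughout, $\mathcal M$ is a stable symmetric monoidal model category in the sense of [Ho99], with unit $\mathbb 1$. Operads are symmetric, coloured and valued in $\mathcal M$. Statements about underlying objects are meant colour by colour.

Let $\mathrm{Arr}^\square$ be the arrow category of $\mathcal M$ with the pushout product $\square$. Put $L_0X=\mathrm{id}_X$ and $L_1X=(0\to X)$. For an operad $\mathcal O$, a *Smith $\mathcal O$-ideal* $j\colon I\to A$ is an $L_1\mathcal O$-algebra in $\mathrm{Arr}^\square$. Write $\mathrm{Sm}(\mathcal O)$ for the category of these, and $\mathrm{Mor}(\mathcal O)$ for the arrow category of $\mathrm{Alg}(\mathcal O)$. By [WY, Theorem 3.4.2] there is an adjunction, computed on underlying arrows,
$$\operatorname{coker}\colon \mathrm{Sm}(\mathcal O)\rightleftarrows \mathrm{Mor}(\mathcal O)\colon\ker. \tag{$*$}$$

Weak equivalences in these three categories are entrywise, as are fibrations in $\mathrm{Alg}(\mathcal O)$ and $\mathrm{Sm}(\mathcal O)$. A map $(A\to B)\to(A'\to B')$ in $\mathrm{Mor}(\mathcal O)$ is a fibration if $B\to B'$ and $A\to A'\times_{B'}B$ are fibrations. Cofibrations are defined by lifting. The functor $\ker$ preserves fibrations and trivial fibrations.

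When these classes form a model structure, or a semi-model structure as in [WY, §2.1], we call it *transferred*. The operad is *(semi-)admissible* if $\mathrm{Alg}(\mathcal O)$ has the transferred (semi-)model structure.

### Previous results

Hovey [Ho14], following Jeff Smith, proved that $(*)$ is a Quillen equivalence for monoids. The best general result I know is the following.

> **Theorem** (White–Yau [WY, Theorem 4.4.1]). Suppose that $\mathcal M$ is cofibrantly generated, that both transferred semi-model structures in $(*)$ exist, and that *every cofibrant Smith $\mathcal O$-ideal is a cofibration between cofibrant objects of $\mathcal M$*. Then $(*)$ is a Quillen equivalence.

The italicized hypothesis fails, for example, whenever the initial $\mathcal O$-algebra is not cofibrant in $\mathcal M$. White and Yau verify it for $\Sigma$-cofibrant operads. Under further axioms on $\mathcal M$, they also treat the commutative operad and entrywise cofibrant operads. They obtain the equivalence for all operads in complexes over a semisimple $\mathbb Q$-algebra and in simplicial symmetric spectra. The case of general operads in equivariant orthogonal spectra, global spectra and $S$-modules is left open [WY, 6.2.7–6.2.10].

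The later work on Smith ideals that I know, such as [Ka] and [Ma], does not weaken the hypothesis for general operads. The analogous statement for algebras over an $\infty$-operad is formal. However, it does not cover strict algebras over operads that are not $\Sigma$-cofibrant, which can carry additional structure such as norms.

### New results

**Definition.** A *segment* is a commutative monoid $h=(H_0\to H_1)$ in $\mathrm{Arr}^\square$ with a monoid map $\varepsilon\colon h\to\mathrm{id}_{\mathbb 1}$. For an arrow $f\colon X_0\to X_1$ put
$$Mf=(X_0\otimes H_1)\sqcup_{X_0}X_1,\qquad \Gamma f=(X_0\otimes H_0\to Mf),$$
where the pushout uses the unit of $H_1$. The map $\varepsilon$ induces $\pi\colon\Gamma f\to f$. The segment is *good* if, for every $f$, the map $\pi$ is a weak equivalence and the cokernel of $\Gamma f$ is its homotopy cofibre.

The basic example is the ideal $\{0\}$ in the multiplicative monoid $[0,1]$, for which $Mf$ is the mapping cylinder. The definition is a variant of the segments of Berger and Moerdijk [BM].

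**Theorem A.**

1. *Suppose that $\mathcal M$ has a good segment. For every semi-admissible operad $\mathcal O$, the derived kernel is an equivalence between the $\infty$-categorical localizations of $\mathrm{Mor}(\mathcal O)$ and $\mathrm{Sm}(\mathcal O)$. Whenever the transferred semi-model structures exist, $(*)$ is a Quillen equivalence.*
2. *Suppose that every operad in $\mathcal M$ is admissible. Then $(*)$ is a Quillen equivalence for every operad if and only if $\mathcal M$ has a good segment.*

The first conclusion in (1) does not require any model structure on Smith ideals.

Muro's *very strong unit axiom* [Mu] asks for a cofibrant replacement $E\to\mathbb 1$ such that $Z\otimes E\to Z$ is a weak equivalence for every $Z$. It holds if the unit is cofibrant, or if tensoring with cofibrant objects preserves weak equivalences.

**Theorem B.** *Suppose that $\mathcal M$ is simplicial, topological or differential graded, or more generally has a commutative interval (§4). Then $\mathcal M$ has a good segment if either of the following holds:*

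- (a) *mapping cylinders and mapping cones preserve weak equivalences of arrows;*
- (b) *$\mathcal M$ satisfies the monoid axiom and the very strong unit axiom.*

In these categories the italicized hypothesis can therefore be deleted from the White–Yau theorem. The next theorem also supplies the model structures.

**Theorem C.**

1. *In each of the following categories, for every operad $\mathcal O$, the transferred model structures exist and $(*)$ is a Quillen equivalence:*
   - (i) *orthogonal $G$-spectra for a compact Lie group $G$, with any positive stable model structure in the sense of §5, such as those of [MM] and [BDS];*
   - (ii) *orthogonal spectra with Schwede's positive global model structure [Sc];*
   - (iii) *$S$-modules with the model structure of [EKMM].*
2. *Let $\mathcal M$ be as in Theorem B, and also additive and combinatorial with every object fibrant. For every semi-admissible $\mathcal O$, both transferred semi-model structures exist and $(*)$ is a Quillen equivalence.*

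Part (1) proves the model-structure and Quillen-equivalence assertions of [WY, Conjecture 6.2.7], and of [WY, Problem 6.2.9] for global spectra. It does so for all operads, not only entrywise cofibrant ones. I do not address the underlying-cofibrancy assertions made there, since they are no longer needed for the equivalence.

Part (2) applies to unbounded complexes over any commutative ring. It also applies to the stable module category of any finite-dimensional cocommutative Hopf algebra over a field.

Some hypothesis beyond the existence of the model structures is necessary.

**Theorem D.** *There is a combinatorial stable symmetric monoidal model category in which every object is cofibrant and fibrant, and a one-coloured operad in it, such that both transferred model structures exist and $(*)$ is not a Quillen equivalence.*

The proof of Theorem A does not analyse cofibrant Smith ideals. Instead, it shows that the mapping cylinder of a Smith ideal is again a Smith ideal. This extends the classical observation that the cone of a crossed module of rings is a differential graded ring (see, for example, [Dr]).

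## 2. A criterion

We use the standard comparison between a model category and its $\infty$-categorical localization $\mathcal M_\infty$ [Ci, Chapter 7].

A sequence $X\to Y\to Z$ with zero composite is a commutative square with fourth corner $0$. Call it *exact* if this square is a pushout, equivalently a pullback, in the stable $\infty$-category $\mathcal M_\infty$. Call an arrow $X\to Y$ *exact* if $X\to Y\to Y/X$ is exact. Thus a segment is good when each $\pi\colon \Gamma f\to f$ is a weak equivalence with exact source. The following facts are standard.

- **(E1)** A cofibration between cofibrant objects is exact. The kernel sequence of a fibration between fibrant objects is exact.
- **(E2)** Exactness of sequences is invariant under termwise weak equivalences and passes to retracts.
- **(E3)** A map of exact sequences that is a weak equivalence on two terms is a weak equivalence on the third.

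The category $\mathrm{Mor}(\mathcal O)$ has the transferred (semi-)model structure if and only if $\mathcal O$ is (semi-)admissible. In one direction, this is the usual injective structure on arrows: one factors and lifts first on targets and then on sources. In the other direction, $A\mapsto\mathrm{id}_A$ and the source functor exhibit $\mathrm{Alg}(\mathcal O)$ as a retract of $\mathrm{Mor}(\mathcal O)$. Both functors preserve initial objects and the three classes of maps.

As for model categories, a Quillen adjunction of semi-model categories has a derived adjunction. It is a Quillen equivalence exactly when the derived adjunction is an equivalence [Sp, §2], [Fr, §12.1].

**Lemma 2.1.** *Suppose both transferred semi-model structures exist. Then $(*)$ is a Quillen equivalence if and only if every cofibrant Smith ideal is exact.*

*Proof.* Let $j\colon I\to A$ be cofibrant, and let $g\colon A'\to B'$ be fibrant with kernel $I'\to A'$. A map $\operatorname{coker}j\to g$ and its adjoint together form a map of sequences
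$$(I\to A\to A/I)\longrightarrow(I'\to A'\to B').$$
The target is exact by (E1). If $j$ is exact, (E3) shows that the map is a weak equivalence if and only if its adjoint is.

Conversely, suppose $(*)$ is a Quillen equivalence, and take $g$ to be a fibrant replacement of $\operatorname{coker}j$. The displayed map is then a termwise weak equivalence, so $j$ is exact by (E2). ∎

The next result shows that any functorial exact replacement suffices, whether or not it is cofibrant.

**Proposition 2.2.** *Let $\mathcal O$ be semi-admissible. Suppose there is an endofunctor $\Gamma$ of $\mathrm{Sm}(\mathcal O)$ with exact values, and a natural weak equivalence $\pi\colon\Gamma\to\mathrm{id}$. Then the derived kernel is an equivalence of $\infty$-categories. If $\mathrm{Sm}(\mathcal O)$ has the transferred semi-model structure, then $(*)$ is a Quillen equivalence.*

*Proof.* Let $\mathcal E$ be the category of pairs $(j,g)$ consisting of a Smith ideal $j\colon I\to A$ and an algebra map $g\colon A\to B$ such that $gj=0$ and $I\to A\to B$ is exact. Weak equivalences in $\mathcal E$ are termwise.

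For such a pair, the induced map $j\to\ker g$ is a map of Smith ideals, because $\ker g$ is a monomorphism. It has an adjoint $\operatorname{coker}j\to g$. We show that both projections
$$\mathrm{Sm}(\mathcal O)\xleftarrow{\ p\ }\mathcal E\xrightarrow{\ q\ }\mathrm{Mor}(\mathcal O)$$
induce equivalences on localizations.

Put $p'(j)=(\Gamma j,\operatorname{coker}\Gamma j)$. By (E3), $p'$ preserves weak equivalences. The map $\pi$ gives natural transformations $pp'\to\mathrm{id}$ and $p'p\to\mathrm{id}$. The first is a weak equivalence by hypothesis, and the second is one by (E3).

In $\mathrm{Mor}(\mathcal O)$, choose a functorial trivial fibration $Qg\to g$ with $Qg$ cofibrant, and a functorial fibrant replacement $Qg\to RQg$. Put
$$q'(g)=(\ker RQg,\,RQg).$$
This lies in $\mathcal E$ by (E1), and $q'$ preserves weak equivalences by (E3). There are natural weak equivalences $qq'\leftarrow Q\to\mathrm{id}$.

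For $(j,g)\in\mathcal E$, form the Smith ideal
$$j'=j\times_{\ker g}\ker Qg.$$
Its target is the source of $Qg$. The map $j'\to j$ is entrywise a pullback of a trivial fibration. Hence $(j',Qg)\to(j,g)$ is a termwise weak equivalence, and $(j',Qg)$ lies in $\mathcal E$ by (E2). The natural map $(j',Qg)\to q'q(j,g)$ is a weak equivalence by (E3).

Thus $p'$ and $q'$ induce inverses to $p$ and $q$. The derived kernel is $pq'$, so it is an equivalence. The last assertion follows from the derived adjunction. ∎

Taking $\Gamma$ to be cofibrant replacement recovers the White–Yau theorem.

## 3. Proof of Theorem A

**Lemma 3.1.** *For any segment $h$, the functor $\Gamma$ is a lax symmetric monoidal endofunctor of $\mathrm{Arr}^\square$, and $\pi\colon\Gamma\to\mathrm{id}$ is a monoidal transformation. The map $\pi$ is an isomorphism on every $L_1X$.*

*Proof.* Regard $\{0<1\}$ as a symmetric monoidal category under multiplication. The pushout product is Day convolution for this structure. In particular, for $f\colon X_0\to X_1$ and $g\colon Y_0\to Y_1$ there are natural maps
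$$c_{a,b}\colon X_a\otimes Y_b\to(f\square g)_{ab},$$
and these are associative, symmetric and unital.

Put $w_1=L_1\mathbb 1$ and $w_0=h$. The unit $w_1\to w_0$ makes $a\mapsto w_a$ a contravariant functor. Define
$$m_{a,b}\colon w_a\square w_b\to w_{ab}$$
to be the multiplication of $h$ if $a=b=0$, and the unit isomorphism otherwise. Since $h$ is a commutative monoid, these maps are natural in $a,b$, associative, symmetric and unital.

Write $X\otimes w$ for $L_1X\square w$, which is the entrywise tensor product. By definition,
$$\Gamma f=(X_0\otimes h)\sqcup_{L_1X_0}L_1X_1=\int^a X_a\otimes w_a. \tag{1}$$
Since $\square$ preserves colimits in each variable, the maps $c_{a,b}\otimes m_{a,b}$ induce
$$\Gamma f\,\square\,\Gamma g=\int^{a,b}(X_a\otimes Y_b)\otimes(w_a\square w_b)\longrightarrow\int^e(f\square g)_e\otimes w_e=\Gamma(f\square g).$$
Formula (1) gives $\Gamma L_1X\cong L_1X$, which for $X=\mathbb 1$ is the unit constraint. The coherence identities can be checked on the terms of the coends, where they are the corresponding identities for $c$ and $m$.

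The construction is natural in the commutative monoid $h$. For $h=\mathrm{id}_{\mathbb 1}$ it gives the identity monoidal functor. Hence the transformation $\pi$ induced by $\varepsilon$ is monoidal. ∎

**Proof of A(1).** By Lemma 3.1, $\Gamma$ takes $L_1\mathcal O$-algebras to $\Gamma L_1\mathcal O$-algebras, and $\pi\colon\Gamma L_1\mathcal O\to L_1\mathcal O$ is an isomorphism of operads. So $\Gamma$ and $\pi$ lift to $\mathrm{Sm}(\mathcal O)$. If the segment is good, Proposition 2.2 applies. ∎

**Proof of A(2).** Smith $\mathcal O$-ideals are the algebras over an operad in $\mathcal M$ with two copies of each colour [WY, Proposition 3.3.19]. So all the transferred model structures exist, and one implication is A(1).

Suppose conversely that $(*)$ is always a Quillen equivalence. Let $\varepsilon\colon h\to\mathrm{id}_{\mathbb 1}$ be a cofibrant replacement in $\mathrm{Sm}(\mathrm{Com})$. We show that this segment is good.

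Fix $f\colon X_0\to X_1$. Define an operad $\mathcal O_f$ with colours $a,b$ by
$$\mathcal O_f(a^n;a)=\mathbb 1\quad(n\ge0),\qquad \mathcal O_f(b;b)=\mathbb 1,$$
$$\mathcal O_f(a^n;b)=X_0\quad(n\ge1),\qquad \mathcal O_f(\varnothing;b)=X_1.$$
All other entries are zero, and the symmetric groups act trivially. Composition is given by unit isomorphisms, except that filling all inputs of $\mathcal O_f(a^n;b)$, $n\geq 1$, with nullary operations is given by $f$.

An $\mathcal O_f$-algebra is a commutative monoid $A$, an object $B$, and a map $(X_0\otimes A)\sqcup_{X_0}X_1\to B$. So forgetting the colour $b$ has the left adjoint
$$A\longmapsto\bigl(A,\ (X_0\otimes A)\sqcup_{X_0}X_1\bigr). \tag{2}$$
This functor is left Quillen, since its right adjoint preserves fibrations and trivial fibrations. The same statements hold for Smith ideals, where by (1) the left adjoint sends $h$ to $(h,\Gamma f)$.

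*Exactness.* The Smith $\mathcal O_f$-ideal $(h,\Gamma f)$ is cofibrant. By Lemma 2.1, both $h$ and $\Gamma f$ are exact.

*The map $\pi$ on targets.* The target functor $\mathrm{Sm}(\mathrm{Com})\to\mathrm{Alg}(\mathrm{Com})$ is left Quillen, with right adjoint $A\mapsto\mathrm{id}_A$. So $\mathbb 1\to H_1$ is a weak equivalence between cofibrant commutative monoids. Applying (2) shows that $X_1\to Mf$ is a weak equivalence. Hence so is its retraction $Mf\to X_1$.

*The map $\pi$ on sources.* The arrow $h$ is exact and is a weak equivalence, so the monoid $C=H_1/H_0$ is weakly equivalent to $0$.

Every $C$-module $N$ is then weakly equivalent to $0$. To see this, choose cofibrant replacements $\widetilde N$, $\widetilde C$, $\widetilde{\mathbb 1}$ and lift the unit to $\widetilde{\mathbb 1}\to\widetilde C$. The map $\widetilde N\otimes\widetilde{\mathbb 1}\to N$ is a weak equivalence by the unit axiom, and it factors through $\widetilde N\otimes\widetilde C\simeq0$.

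Now apply the first two steps to $f=\mathrm{id}_X$. The sequence $X\otimes H_0\to X\otimes H_1\to X\otimes C$ is exact, and $X\otimes H_1\to X$ is a weak equivalence. Since $X\otimes C\simeq0$, the map $X\otimes H_0\to X$ is a weak equivalence for every $X$. ∎

## 4. Proof of Theorem B

A *commutative interval* is a commutative monoid $H$ in $\mathcal M$, with unit $e$ and multiplication $\mu$, together with a monoid map $\varepsilon\colon H\to\mathbb 1$ and a map $z\colon\mathbb 1\to H$. We require that
$$\varepsilon z=\mathrm{id},\qquad \mu(z\otimes H)=z\varepsilon.$$
We also require that, for every cofibrant $K$, the map $K\otimes(z,e)\colon K\sqcup K\to K\otimes H$ is a cofibration and $K\otimes\varepsilon$ is a weak equivalence.

If $H$ acts on $\mathbb 1$ through $\varepsilon$, the two equations say that $z\colon\mathbb 1\to H$ is a segment. Then $\Gamma f=(X_0\to Mf)$ is the inclusion into the mapping cylinder, and its cokernel $Cf$ is the mapping cone.

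**Examples.**

1. The simplicial set $\Delta^1$ under minimum, and the space $[0,1]$ under multiplication, are commutative intervals with $z=0$ and $e=1$. So is the complex with basis $e,z$ in degree $0$ and $y$ in degree $1$, where $dy=e-z$, $z^2=z$ and $zy=y^2=0$.

2. We call $\mathcal M$ *simplicial*, *topological* or *differential graded* if it receives a strong symmetric monoidal left adjoint $\iota$ from simplicial sets, spaces or $\mathrm{Ch}(\mathbb Z)$ such that $(X,K)\mapsto X\otimes\iota K$ is a left Quillen bifunctor. Applying $\iota$ to the intervals above gives a commutative interval in $\mathcal M$.

3. Let $\Lambda$ be a finite-dimensional cocommutative Hopf algebra over a field $k$. Its dual $\Lambda^*$ is a commutative algebra in $\Lambda$-modules and is injective as a module. In the stable model structure on $\Lambda$-modules, $H=k\times\Lambda^*$ is a commutative interval, with $z=(1,0)$ and $\varepsilon$ the first projection. Condition (b) holds because every object is cofibrant.

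We prove that a commutative interval is good under either (a) or (b).

**Case (a).** By (E2), we may assume that $X_0$ and $X_1$ are cofibrant. Then $X_0\sqcup X_1\to Mf$ is a pushout of $X_0\otimes(z,e)$. So $\Gamma f$ is a cofibration between cofibrant objects, and is exact. The map $X_1\to Mf$ is a pushout of the trivial cofibration $X_0\otimes e$, so $\pi$ is a weak equivalence.

**Case (b).** We use only the following part of the monoid axiom: for every object $Z$ and trivial cofibration $\alpha$, all pushouts of $Z\otimes\alpha$ are weak equivalences. By Ken Brown's lemma, $Z\otimes-$ then preserves weak equivalences between cofibrant objects.

Let $E\to\mathbb 1$ be as in the very strong unit axiom. Choose a cofibration $E\to D$ with $D\simeq0$, and put $S=D/E$.

*Step 1: for every $Z$, the sequence $Z\otimes E\to Z\otimes D\to Z\otimes S$ is exact.*

For cofibrant $Z$ this follows from (E1). In particular, $-\otimes^{\mathbf L}S$ is the suspension functor. By stability there is a cofibrant $S'$ such that $S\otimes S'\cong S'\otimes S$ is weakly equivalent to $E$.

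For cofibrant $K$, let $\theta_{Z,K}\colon Z\otimes^{\mathbf L}K\to Z\otimes K$ be the canonical map in $\mathrm{Ho}(\mathcal M)$. For $K=E$ it is invertible for all $Z$. The same therefore holds for $K=S\otimes S'$ and $K=S'\otimes S$. Consider the canonical maps
$$Z\otimes^{\mathbf L}S\otimes^{\mathbf L}S'\otimes^{\mathbf L}S\to(Z\otimes S)\otimes^{\mathbf L}S'\otimes^{\mathbf L}S\to(Z\otimes S\otimes S')\otimes^{\mathbf L}S\to Z\otimes S\otimes S'\otimes S.$$
The first two compose to $\theta_{Z,S\otimes S'}\otimes^{\mathbf L}S$, and the last two compose to $\theta_{Z\otimes S,\,S'\otimes S}$. Both composites are invertible, so all three maps are invertible. The first map is $\theta_{Z,S}\otimes^{\mathbf L}S'\otimes^{\mathbf L}S$, so $\theta_{Z,S}$ is invertible.

Also $Z\otimes D\simeq0$ for all $Z$, because $0\to D$ is a trivial cofibration. Hence a cofibrant replacement of $Z$ induces a termwise weak equivalence of the sequences in question. Step 1 follows from (E2).

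*Step 2: an exact functor.*

Fix $f\colon X_0\to X_1$. For an arrow $k\colon K_0\to K_1$, put
$$F(k)=(X_1\otimes K_0)\sqcup_{X_0\otimes K_0}(X_0\otimes K_1).$$
The functor $F$ preserves colimits, and
$$F(k\otimes Y)\cong F(k)\otimes Y,\qquad F(L_0K)=X_1\otimes K,\qquad F(L_1K)=X_0\otimes K.$$

Give the arrow category its projective model structure, which is stable. A trivial cofibration $k\to k'$ is a pushout of $L_0(K_0\to K_0')$ followed by a pushout of $L_1(K_1\sqcup_{K_0}K'_0\to K'_1)$. Both maps in parentheses are trivial cofibrations. By the monoid axiom, $F(k)\to F(k')$ is a weak equivalence. So the restriction of $F$ to cofibrant arrows induces a functor $\overline F$ between stable $\infty$-categories, and $\overline F$ preserves zero objects.

For cofibrant $k$, the sequence $k\otimes E\to k\otimes D\to k\otimes S$ represents the suspension square of $k$. Its image under $F$ is exact by Step 1, applied to $Z=F(k)$. Thus the canonical map $\Sigma\overline F\to\overline F\Sigma$ is an equivalence.

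A functor between stable $\infty$-categories that preserves zero objects and has this property is exact [Lu, Corollary 1.4.2.14]. So $\overline F$ is exact.

*Step 3: conclusion.*

Let $k$ be the cofibrant arrow $E\otimes e\colon E\to E\otimes H$. The map $L_1E\to k$ given by $z$ is a projective cofibration, since its corner map is $E\otimes(z,e)$. The functor $F$ takes its cokernel sequence to
$$X_0\otimes E\to Mf\otimes E\to Cf\otimes E.$$
This sequence is exact by Step 2. By the very strong unit axiom and (E2), $\Gamma f$ is exact.

The map $L_0E\to k$ given by $e$ is a weak equivalence between cofibrant arrows. Its image under $F$ is $X_1\otimes E\to Mf\otimes E$. So $X_1\to Mf$ is a weak equivalence, and hence so is $\pi$. ∎

## 5. Proof of Theorem C

We use the standard filtration of cell attachments [WY18, §4.3]. Let $A\to B$ be a pushout of the free algebra map on a map $i$ placed in colour $c$. Then each $A_d\to B_d$ is a sequential composite of pushouts of the maps
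$$\mathcal O_A(c^n;d)\otimes_{\Sigma_n}i^{\square n},\qquad n\ge1, \tag{3}$$
where $\mathcal O_A$ is the enveloping operad.

### Part (1)

We regard orthogonal $G$-spectra as orthogonal spectra with a $G$-action. In case (i) the weak equivalences are the $\underline\pi_*$-isomorphisms for a complete $G$-universe $\mathcal U$. In case (ii) we take $G=1$ and use the global equivalences.

For an inner product space $V$ and a closed subgroup $K\le G\times O(V)$, let $F_{V,K}$ represent $X\mapsto X(V)^K$. Call a cofibrantly generated topological monoidal model structure with these weak equivalences *positive* if it has generating cofibrations of the form
$$F\wedge(S^{m-1}\to D^m)_+, \tag{4}$$
where $F=F_{V,K}$ and $V\ne0$. This covers the positive structures of [MM], [BDS] and [Sc].

In case (iii) the generating cofibrations can also be taken of the form (4), with $F$ a cofibrant sphere module. Indeed, a cone inclusion $F\to CF$ is a pushout of (4) for $m=1$.

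Theorem B applies in all three cases. In (i) and (ii), condition (a) holds by the long exact sequence of a mapping cone [Sc, §3.1]. In (iii), condition (b) holds [Mu]. By Theorem A(2), it remains to prove that every operad is admissible.

The next lemma adapts Kro's construction for nonequivariant orthogonal spectra [Kr]. For the unstable global analogue of the admissibility statement, see Barrero [Ba].

**Lemma 5.1.** *There is a lax symmetric monoidal functor $T\colon\mathcal M\to\mathcal M$ with a monoidal natural weak equivalence $\eta\colon\mathrm{id}\to T$, such that $\mathrm{map}(F,T-)$ preserves weak equivalences for each $F$ in (4).*

*Proof.* In case (iii) every object is fibrant, so we take $T=\mathrm{id}$.

In case (i), choose finite-dimensional representations $0=U_0\subset U_1\subset\cdots$ exhausting $\mathcal U$, and put $W_kV=V\otimes U_k$. In case (ii), put $W_kV=\bigoplus_{i=1}^kV^{\otimes i}$. In both cases there are natural isometric embeddings
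$$W_kV\to W_{k+1}V,\qquad W_kV\oplus W_kV'\to W_k(V\oplus V').$$
The second family is associative, symmetric and compatible with the first. Define
$$(T_kX)(V)=\mathrm{map}_*\bigl(S^{W_kV},X(V\oplus W_kV)\bigr),$$
with the conjugation action of $G\times O(V)$.

A pairing $X(V)\wedge Y(V')\to Z(V\oplus V')$ of spectra induces maps
$$(T_kX)(V)\wedge(T_kY)(V')\to(T_kZ)(V\oplus V').$$
These smash the two given maps, apply the pairing, and suspend by the orthogonal complement of $W_kV\oplus W_kV'$. They are associative and symmetric because the embeddings are. Together with the evident units $S^V\to(T_k\mathbb S)(V)$, they make $T_kX$ an orthogonal spectrum and $T_k$ a lax symmetric monoidal functor. Suspension gives monoidal transformations $\mathrm{id}=T_0\to T_1\to\cdots$.

Let $K$ be a closed subgroup of $G$ in case (i), or any compact Lie group in case (ii). Let $\mathcal U_K$ be a complete $K$-universe. By adjunction and cofinality, $\pi_*^K(T_kX)$ is $\pi_*^K(X)$ computed in the universe $\mathcal U_K\oplus W_k\mathcal U_K$. The map $X\to T_kX$ induces the change-of-universe map. This is an isomorphism, since both universes are complete.

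Now form the homotopy colimit
$$T_\infty X=\int^{k\in\mathbb N}|N(\mathbb N_{\ge k})|_+\wedge T_kX.$$
The maps $\max\colon\mathbb N_{\ge k}\times\mathbb N_{\ge l}\to\mathbb N_{\ge\max(k,l)}$ make $T_\infty$ lax symmetric monoidal, by the coend argument of Lemma 3.1. The vertex $0$ gives a monoidal natural weak equivalence $X\to T_\infty X$.

Let $V\neq0$ and let $K\le G\times O(V)$ be closed. In case (i), assume for now that $K\cap O(V)=1$, so that $K$ embeds in $G$. Then $\bigcup_kW_kV$ is a complete $K$-universe:

- In (i), every representation $\lambda$ embeds in $V\otimes(V\otimes\lambda)$, and $\mathcal U$ is a complete $K$-universe.
- In (ii), $V$ is faithful, so every irreducible representation occurs in a tensor power of $V$. It occurs infinitely often because $\mathbb R\subset V\otimes V$.

Consequently, for $n\geq 0$,
$$\pi_n\bigl((T_\infty X)(V)^K\bigr)\cong\pi_n^K(\mathrm{sh}^VX)\cong\pi_n^K(X\wedge S^V).$$
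These groups are invariant under weak equivalences of $X$ [Sc, §§3.1–3.2]. For large $k$, the spaces $(T_kX)(V)^K$ are naturally loop spaces and the transition maps are loop maps, so other base points need no separate treatment. Thus $X\mapsto(T_\infty X)(V)^K$ preserves weak equivalences. In case (ii) we take $T=T_\infty$.

In case (i) we add a cofree construction of the kind used in [Sc, §4.5]:
$$(TX)(V)=\mathrm{map}\bigl(\mathbf L(V,\mathcal U),(T_\infty X)(V)\bigr).$$
Here $\mathbf L$ denotes the space of linear isometric embeddings. Restricting embeddings to summands makes $T$ lax symmetric monoidal, and constant maps give a monoidal transformation $T_\infty\to T$.

The space $\mathbf L(V,\mathcal U)$ is a cofibrant universal space for the family of closed subgroups $K\le G\times O(V)$ with $K\cap O(V)=1$ [Sc, §1.1]. Hence $(T_\infty X)(V)\to(TX)(V)$ is a $K$-equivalence for these subgroups, so $T_\infty X\to TX$ is a $\underline\pi_*$-isomorphism. Moreover, mapping out of this universal space turns equivalences for the family into equivalences for all closed subgroups. So $T$ has the required properties. ∎

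We now check the two conditions of the transfer theorem [Hi, Theorem 11.3.2] for an arbitrary operad $\mathcal O$.

*Smallness.* If $i$ has the form (4), then $i^{\square n}$ is the smash product of $F^{\wedge n}$ with $(\partial((D^m)^n)\to(D^m)^n)_+$. The latter is a $\Sigma_n$-equivariant Hurewicz cofibration. So the maps (3) are Hurewicz cofibrations.

Hurewicz cofibrations are closed under pushouts, transfinite composites and retracts. They are levelwise closed inclusions, so all objects are small relative to them, and homotopy groups commute with their transfinite composites (see [Ho99, §2.4], and [Mu] for $S$-modules). Filtered colimits of algebras are computed on underlying objects. The small object argument therefore applies to the free maps on generating cofibrations.

It follows that every cofibration of algebras is an underlying Hurewicz cofibration. So the small object argument also applies to the free maps on generating trivial cofibrations.

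*Acyclicity.* By the preceding paragraphs it suffices to treat a single pushout. We use a variant of Quillen's path object argument.

Let $\alpha\colon Y\to Z$ be a generating trivial cofibration. Let $f\colon A\to B$ be obtained by attaching the free map on $\alpha$ along $a\colon Y\to A_c$, and write $b\colon Z\to B_c$ for the induced map.

By Lemma 5.1, the mapping path fibration
$$TY\times_{TZ}(TZ)^{[0,1]}\longrightarrow TZ$$
has the right lifting property against the generating cofibrations, and hence against $\alpha$. Lifting $\eta_Z$ gives a map $s\colon Z\to TY$ with $s\alpha=\eta_Y$, and a homotopy $\gamma\colon T\alpha\circ s\simeq\eta_Z$ that is constant on $Y$.

The objects $TA$, $TB$ and $(TB)^{[0,1]}$ are $\mathcal O$-algebras through $\eta\colon\mathcal O\to T\mathcal O$. By the universal property of $B$, the maps $\eta_A$ and $Ta\circ s$ define an algebra map $r\colon B\to TA$ with $rf=\eta_A$.

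Likewise, $Tb\circ\gamma$ and the constant homotopy at $\eta_Bf$ define an algebra map $B\to(TB)^{[0,1]}$. This is a homotopy $Tf\circ r\simeq\eta_B$. So $r$ has both a left and a right inverse in the homotopy category of $\mathcal M$. Hence $r$ is a weak equivalence, and therefore so is $f$. This proves C(1). ∎

### Part (2)

Call a map *anodyne* if it has the left lifting property against fibrations. The small object argument gives two functorial factorizations in $\mathrm{Sm}(\mathcal O)$: a cofibration followed by a trivial fibration, and an anodyne map followed by a fibration. By the retract argument, the transferred semi-model structure exists once we know that anodyne maps with cofibrant source are weak equivalences.

Use the good segment given by the commutative interval. The map $\pi\colon\Gamma j\to j$ is the identity on sources and a split epimorphism on targets. Since $\mathcal M$ is additive, a split epimorphism is a projection $Y\times N\to Y$. It is a fibration because $N$ is fibrant. So $\pi$ is a trivial fibration. Every cofibrant $j$ is therefore a retract of $\Gamma j$, and is exact by (E2).

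Let $j\to j'$ be anodyne with $j$ cofibrant. Then $j'$ is cofibrant, so both are exact. By adjunction, $\operatorname{coker}j\to\operatorname{coker}j'$ is anodyne with cofibrant source in the semi-model category $\mathrm{Mor}(\mathcal O)$. It is therefore a weak equivalence. By (E3), so is $j\to j'$.

The semi-model structure thus exists, and Theorem A(1) gives the Quillen equivalence. ∎

**Remark 5.2.** Semi-admissibility is a real condition in stable module categories, although [WY, Corollary 6.2.5] is stated for all operads. Let $G=C_p$ and $\operatorname{char}k=p$. The map $k\to\mathrm{Sym}(kG)$ of commutative algebras is anodyne with cofibrant source. It is not a stable equivalence, because the monomial $\prod_{g\in G}x_g$ spans a trivial summand of $\mathrm{Sym}^p(kG)$. So the commutative operad is not semi-admissible here. Theorem C(2) gives the equivalence for exactly those operads for which the semi-model structures exist.

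## 6. Proof of Theorem D

Let $k$ be a field of characteristic $2$, and let $\Lambda=k[d]/(d^2)$ with $d$ primitive. Let $\mathcal M$ be the category of $\Lambda$-modules, with tensor product over $k$ and symmetry
$$a\otimes b\longmapsto b\otimes a+db\otimes da.$$
This symmetric monoidal category appears in Venkatesh [Ve, §1.5].

Give $\mathcal M$ the stable model structure of [Ho99, §2.2]. The cofibrations are the injections and the fibrations are the surjections. The weak equivalences are the maps inducing isomorphisms on the homology $\ker d/\operatorname{im}d$. The map $0\to\Lambda$ generates the trivial cofibrations. This is a combinatorial stable monoidal model category in which every object is cofibrant and fibrant. In particular, it satisfies the monoid axiom and the very strong unit axiom.

Write $\Sigma_2=\{1,\sigma\}$ and $t=1+\sigma$. Let
$$P=k[d,\nu]/(d^2,\nu^2),$$
with $t$ acting as multiplication by $\nu d$. Define an operad by
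$$\mathcal O(1)=k,\qquad\mathcal O(2)=P,\qquad\mathcal O(n)=0\ \text{ otherwise}.$$
Its compositions are forced by the unit laws.

**Step 1: $P\otimes_{\Sigma_2}\Lambda^{\otimes2}$ is acyclic.** Let $y$ generate $\Lambda$, and put $x=dy$, $u=y\otimes y$ and $v=x\otimes y$. Then
$$tu=x\otimes x=dv,\qquad tv=x\otimes y+y\otimes x=du.$$
So $\Lambda^{\otimes2}$ is free over $k\Sigma_2$ on $u$ and $v$. Hence $P\otimes_{\Sigma_2}\Lambda^{\otimes2}=Pu\oplus Pv$, with
$$d(pu)=(dp)u+(\nu dp)v,\qquad d(pv)=(dp)v+(\nu dp)u.$$
This differential is $(1+\nu\tau)d_P$, where $\tau$ exchanges $u$ and $v$ and $d_P$ acts on the coefficients. The operator $1+\nu\tau$ is invertible and commutes with $d_P$. So the differential has the same kernel and image as $d_P$. These coincide because $P$ is free over $\Lambda$.

**Step 2: the model structures exist.** For any algebra $A$, the coequalizer defining the enveloping operad [WY, Definition 6.2.2] gives $\mathcal O_A(2)=P$ and $\mathcal O_A(n)=0$ for $n>2$. By (3), attaching the free map on $0\to\Lambda$ gives the inclusion
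$$A\longrightarrow A\oplus\bigl(\mathcal O_A(1)\otimes\Lambda\bigr)\oplus\bigl(P\otimes_{\Sigma_2}\Lambda^{\otimes2}\bigr).$$
The second summand is free over $\Lambda$, and the third is acyclic by Step 1. Homology commutes with filtered colimits, so the transfer theorem applies. Thus $\mathcal O$ is admissible, and $\mathrm{Mor}(\mathcal O)$ has the transferred model structure.

The same computation applies to $L_1\mathcal O$ in $\mathrm{Arr}^\square$. The generating trivial cofibrations are $0\to L_\epsilon\Lambda$ for $\epsilon=0,1$. Attaching the free map on one of them adds the summands
$$g\,\square\,L_\epsilon\Lambda\qquad\text{and}\qquad L_\epsilon\bigl(P\otimes_{\Sigma_2}\Lambda^{\otimes2}\bigr)$$
for some arrow $g$. Both entries of the first have the form $Z\otimes\Lambda$, so both summands are entrywise acyclic. Hence $\mathrm{Sm}(\mathcal O)$ has the transferred model structure.

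**Step 3: the equivalence fails.** Let $i\colon k\to\Lambda$ send $1$ to $x$. This is a cofibrant arrow, so the free Smith ideal
$$j=i\oplus\bigl(P\otimes_{\Sigma_2}i^{\square2}\bigr)\colon I\to A$$
is cofibrant. The map $i^{\square2}$ is the inclusion of $N=k\Sigma_2\cdot v\oplus k\cdot(x\otimes x)$ into $\Lambda^{\otimes2}$. As a vector space,
$$P\otimes_{\Sigma_2}N=Pv\oplus(P/tP)(x\otimes x),$$
and its differential is
$$d\bigl(pv+p'(x\otimes x)\bigr)=(dp)v+(p+dp')(x\otimes x).$$

Consider $\xi=\nu\,(x\otimes x)\in I$. It is a cycle, since $d\nu\in tP$. If it were the boundary of $pv+p'(x\otimes x)$, then $dp=0$, so $p\in dP$. This would give $\nu\in dP+tP=dP$, which is false. So $\xi$ represents a nonzero homology class of $I$. On the other hand,
$$j(\xi)=\nu\otimes tu=(t\nu)u=(\nu^2d)u=0.$$

The unit $j\to\ker\operatorname{coker}j$ therefore kills a nonzero homology class, and is not a weak equivalence. But $j$ is cofibrant, $\operatorname{coker}j$ is surjective and hence fibrant, and this unit is adjoint to the identity of $\operatorname{coker}j$. So $(*)$ is not a Quillen equivalence. ∎

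With the ordinary symmetry $a\otimes b\mapsto b\otimes a$, the same monoidal model category falls under Theorem C(2). Whether $(*)$ is a Quillen equivalence for all admissible operads therefore depends on the symmetry, and not only on the model structure and the tensor product.
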